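\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Locking-Free Immersed Finite Element Spaces\\
For Elasticity Problems With Unresolved Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct immersed finite element (IFE) spaces for linear elasticity in periodic composites, allowing an element to be crossed by many interfaces at arbitrarily small distances. The degrees of freedom are the face averages of the Crouzeix--Raviart element, and the shape functions are given in closed form. We assume bounds on the curvature of the interfaces and on the relative tilt of neighbouring ones. The second bound is automatic for a locally bounded number of interfaces, and it also holds for any number of parallel layers. In every dimension, a symmetric positive definite scheme is shown to converge with order $h$ in the energy norm and order $h^2$ in $L^2$. The constants depend on the location, spacing and number of the interfaces only through these bounds, and they are independent of the first Lam\'e parameter of every material. The proof combines unisolvence by integral values with a regularity estimate that has the same uniformity.
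\end{abstract}

\section{Introduction}

Let $\Omega=\R^d/\mathbb{Z}^d$, $d\ge2$, be the period cell of a composite. Its materials are separated by a finite union $\Gamma$ of disjoint smooth closed hypersurfaces with unit normal $n$. We study the elasticity interface problem
\begin{align}
-\dv\sigma=f,\quad \sigma=\C\eps(u),\qquad&\text{in }\Omega\setminus\Gamma,\label{pde}\\
[u]_\Gamma=0,\quad[\sigma n]_\Gamma=0,\qquad&\text{on }\Gamma,\label{jump}
\end{align}
where $\eps(u)=\sym\nabla u$ and $f\in L^2(\Omega)^d$ has mean zero. The displacement is $u=Ex+u^\sharp$, with $u^\sharp$ periodic and $E$ an unknown symmetric matrix. The mean stress $\int_\Omega\sigma=\bar\sigma$ is prescribed. On each component of $\Omega\setminus\Gamma$ the elasticity tensor is constant, has the usual symmetries, and satisfies
\begin{equation}\label{tensor}
\C G=\C_0G+\lambda(\tr G)I,\qquad c_0|\sym G|^2\le\C_0G:G\le c_1|\sym G|^2,\qquad\lambda\ge0.
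\end{equation}
An isotropic material has $\C_0G=2\mu\sym G$. No upper bound is imposed on $\lambda$, and its values in different materials are unrelated.

IFE methods \cite{Li,LLW} keep the unknowns of a standard element on a mesh that ignores $\Gamma$, and they build the jump conditions into the shape functions. Integral value degrees of freedom were used for scalar problems in \cite{KWC,GLZ,Ji}. In particular, Guo, Lin and Zhang \cite{GLZ} defined such shape functions according to the actual interface and reduced their unisolvence to a Sherman--Morrison system. For planar elasticity, nonconforming IFE methods were proposed in \cite{LSZ,KJK}, where the absence of locking was demonstrated numerically. Error estimates for a single interface are given in \cite{KJK,GLL}, and for the Stokes problem in \cite{JWCL,JW}. Among unfitted methods that duplicate unknowns, \cite{BBH} treats incompressible elasticity, while the recent analysis in \cite{HB} leaves uniformity in $\lambda$ open.

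Two questions motivate this article. The first is whether an IFE method can be proved to be locking-free, in three dimensions and for independent values of $\lambda$. We know of no such proof. The second concerns an assumption shared by the analyses above: the mesh is so fine that an element sees a single sheet of $\Gamma$. For coatings, laminated shells and densely packed particles, this ties $h$ to the thinnest gap. Babu\v{s}ka, Caloz and Osborn \cite{BCO} removed this restriction for planar scalar problems whose coefficient varies in one direction of a smooth coordinate system. Their setting excludes particles that approach each other. General multiscale methods \cite{BL,MP,HP} accept arbitrary coefficients, but they require fine-scale local solves and a logarithmic enlargement of the patches or of the local spaces.

We answer both questions with one method. It has $d$ unknowns per face in addition to $E$, and it needs no local boundary value problems. Under hypotheses (H1)--(H3) below, Theorem \ref{thm_main} gives
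\begin{equation}\label{intro_est}
\norm{u^\sharp-u_h^\sharp}_{0,\Omega}+|E-E_h|+h\norm{\nabla(u-u_h)}_{0,\Omega}\le Ch^2\big(\norm{f}_{0,\Omega}+|\bar\sigma|\big).
\end{equation}
Neither $C$ nor the admissible mesh size depends on $\lambda$, on the cuts, or on the distances between interfaces. The number of interfaces enters only through the constant in (H2). The right-hand side contains only the data.

The starting point is the idea of \cite{GLZ} that integral values determine a function obeying the jump conditions of the actual interface. Face averages give the mean gradient exactly, and the mean gradient determines a layered field through one $d\times d$ system, however many layers there are. Three difficulties remain. First, the constants in the classical piecewise $H^2$ estimate depend on the gaps and on $\lambda$. Second, the normals of two interfaces at distance $h$ can differ by $h^{1/2}$, so a pointwise Taylor expansion loses half an order. Third, small errors in the divergence of a shape function are multiplied by $\lambda$.

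Several tools are borrowed. The local fields are the laminates of Backus \cite{Backus}, also used in composite voxel methods \cite{KMS}. The use of tangential derivatives and tractions as regular variables goes back to \cite{CKV}. Gradient bounds independent of the gaps are due to \cite{LV,LN}, and higher piecewise regularity to \cite{DX,Kim}. Our interpolated tangent fields follow \cite{DX}. What we add to this theory is an estimate for $L^2$ data that is uniform in $\lambda$ and, under (H2), in the number of layers. We glue local functions by a partition of unity as in \cite{BCO}, restore face averages by bubbles as in \cite{BR,VZ}, and use a projection with stabilization as in virtual element methods \cite{BBM}.

Section 2 fixes the notation and hypotheses. Section 3 proves the regularity estimate and a local expansion. The IFE spaces are constructed in Section 4, and the interpolation and error estimates are proved in Section 5. Section 6 checks the hypotheses in examples and states the limits of the results.

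\section{Preliminaries}

We write $\mean{v}_S$ for the mean of $v$ over $S$, $(\cdot,\cdot)_S$ for the $L^2$ inner product, and $\norm{\cdot}_{k,S}$ for the $H^k$ norm. We set $\norm{G}_{\C,S}^2=(\C G,G)_S$ and $(\nabla v)_{ik}=\partial_kv_i$. Derivatives of $\nabla u$ and $\sigma$ are taken separately in each component of $\Omega\setminus\Gamma$. The tensors $\C_0$ and $\C$ vanish on skew matrices.

In a Cartesian coordinate system $x=(x',x_d)$, let $Q_t=(-tr,tr)^d$ and $Q_t'=(-tr,tr)^{d-1}$, where $r\in(0,1)$ is fixed and $Q_4$ embeds in $\Omega$. We make three hypotheses.

\begin{itemize}
\item[\textbf{(H1)}] There are finitely many coordinate systems, called charts, whose cubes $Q_1$ cover $\Omega$. In each chart, $\Gamma\cap Q_3$ is the part in $Q_3$ of the graphs $x_d=g_j(x')$ of smooth functions $g_1<\dots<g_N$ on $Q_4'$, $N\ge0$. They satisfy $|\nabla g_j|+|\nabla^2g_j|\le\kappa$ with $\kappa\ge1$. The tensors $\C_0$ and $\lambda$ are constant in each layer into which the graphs divide $Q_3$.
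\item[\textbf{(H2)}] The gaps $\delta_j=g_{j+1}-g_j$ satisfy $\sum_{j=1}^{N-1}|\nabla\delta_j|^2/\delta_j\le\Lambda$ on $Q_3'$.
\item[\textbf{(H3)}] $\mathcal T_h$ is a periodic, shape-regular, quasi-uniform simplicial mesh of size $h\le h_0$. The threshold $h_0$ depends only on $d$, $r$ and $\kappa$.
\end{itemize}

Hypothesis (H1) is the usual local description of a composite \cite{LV,LN}. It implies (H2) with $\Lambda=8\kappa N/r$, whatever the gaps are; see Section 6. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d,c_0,c_1,r,\kappa,\Lambda$, the number of charts, the mesh constants, and the parameter $\alpha$ in \eqref{ah}.

Let $V$ be the space of functions $v=E(v)x+v^\sharp$, modulo constants, with $E(v)$ symmetric and $v^\sharp\in H^1(\Omega)^d$. In norms, $v^\sharp$ is normalized to have mean zero. The weak problem is to find $u\in V$ with
\begin{equation}\label{weak}
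a(u,v):=(\C\eps(u),\eps(v))_\Omega=\ell(v):=(f,v^\sharp)_\Omega+\bar\sigma:E(v)\qquad\forall v\in V.
\end{equation}
Korn's inequality $\norm{\nabla v}_{0,\Omega}^2\le2\norm{\eps(v)}_{0,\Omega}^2$ holds on $V$. For $q\in L^2(\Omega)$, the function
\begin{equation}\label{divinv}
v=\mean{q}_\Omega\,x/d+\nabla\Delta^{-1}(q-\mean{q}_\Omega)\in V\quad\text{satisfies}\quad\dv v=q,\quad\norm{\nabla v}_{0,\Omega}\lesssim\norm{q}_{0,\Omega}.
\end{equation}
Put $\pi=\lambda\dv u$. Testing \eqref{weak} with $u$, and then with \eqref{divinv} for $q=\pi$, gives
\begin{equation}\label{apriori}
\norm{\nabla u}_{0,\Omega}+\norm{\sigma}_{0,\Omega}+\norm{\pi}_{0,\Omega}\lesssim\cD:=\norm{f}_{0,\Omega}+|\bar\sigma|.
\end{equation}
By classical transmission regularity \cite[Theorem 4.20]{McLean}, $u$ belongs to $H^2$ on each component of $\Omega\setminus\Gamma$. We use this fact only qualitatively.

For a unit vector $n$, let $P=I-n\otimes n$. The tangential gradient and the traction, which do not jump across an interface with normal $n$, are collected in the matrix
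\begin{equation}\label{Udef}
\cU_n(G)=GP+\big((\C G)n\big)\otimes n.
\end{equation}
We also need the acoustic matrix $A$, defined by $A\xi=(\C(\xi\otimes n))n$. It is a rank-one update $A=A_0+\lambda\,n\otimes n$ of the acoustic matrix $A_0$ of $\C_0$. Since $|\sym(\xi\otimes n)|^2\ge|\xi|^2/2$, we have $A\ge A_0\ge(c_0/2)I$. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
A^{-1}=A_0^{-1}-\frac{\lambda\,A_0^{-1}n\otimes A_0^{-1}n}{1+\lambda\,n\cdot A_0^{-1}n}.
\end{equation}

\begin{lemma}\label{lem_point}
For each material and each unit vector $n$, the map $\cU_n$ is a linear bijection of $\R^{d\times d}$, and
\begin{align}
\big|\C G-\big(n\cdot(\C G)n\big)I\big|&\lesssim|\sym G|,\label{point1}\\
|G|+|\C G|&\lesssim|\cU_n(G)|.\label{point2}
\end{align}
\end{lemma}
\begin{proof}
The identity $\lambda\tr G=n\cdot(\C G)n-n\cdot(\C_0G)n$ gives \eqref{point1}. Next, write $G=G_0+\xi\otimes n$ with $G_0=GP-\tr(GP)\,n\otimes n$. Since $G_0$ is trace-free, $A\xi=(\C G)n-(\C_0G_0)n$. Hence $|G|\lesssim|GP|+|(\C G)n|\lesssim|\cU_n(G)|$. This proves bijectivity and, together with \eqref{point1}, the bound \eqref{point2}.
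\end{proof}

Elements are closed, and $\omega_z$ is the union of the elements containing the vertex $z$. A \emph{local set} $S$ is an element, a patch $\omega_z$, or a union of elements that meets $\Gamma$ and has diameter at most $10\kappa h$.

If $S$ meets $\Gamma$, we fix any point $x_S\in S\cap\Gamma$ and a chart with $x_S\in Q_1$. We let $g_*$ be the graph through $x_S$ and $n_S$ its upward unit normal at $x_S$. Let $Q_S=Q_S'\times J_S$ be the box centred at $x_S$ with half-width $10\kappa h$ in the variables $x'$ and $10\kappa(1+\sqrt d\,\kappa)h$ in $x_d$. It contains $S$ and the graph of $g_*$ over $Q_S'$. We choose $h_0$ so that $Q_S\subset Q_2$. If $S$ does not meet $\Gamma$, then $n_S$ is any unit vector. All choices are made periodically.

The space of \emph{layered fields} on $S$ is
\begin{equation}\label{Ldef}
\cL(S)=\big\{G\in L^2(S)^{d\times d}:\ \cU_{n_S}(G(x))\text{ is constant on }S\big\},
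\end{equation}
where $\cU_{n_S}$ is formed with the actual tensor $\C(x)$. Thus the normal is frozen but the interfaces are not moved. A field in $\cL(S)$ is constant in each layer. If $S$ does not meet $\Gamma$, then $\cL(S)$ consists of the constant matrices.

\section{Uniform Regularity and Expansions on Interface Elements}

In this section we show that $\nabla u$ and $\sigma$ are approximated to first order by a layered field and its stress. We begin by extending the normals. In a chart, define the slope field
\[
p=(1-s)\nabla g_j+s\nabla g_{j+1},\qquad s=(x_d-g_j)/\delta_j,\qquad\text{for }g_j\le x_d\le g_{j+1}.
\]
Set $p=\nabla g_1$ below the first graph, $p=\nabla g_N$ above the last, and $p=0$ if $N=0$. Then $n=(-p,1)/\sqrt{1+|p|^2}$ is a Lipschitz unit field on $Q_3$ that is normal to $\Gamma$, and $|\nabla n|\lesssim|\nabla p|$. Its Lipschitz constant depends on the gaps, but the following bounds do not.

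\begin{lemma}\label{lem_slope}
In each chart,
\begin{equation}\label{line}
\sup_{x'\in Q_3'}\int_{-3r}^{3r}|\nabla p(x',x_d)|^2dx_d\lesssim1,
\end{equation}
and for every $\phi\in H^1(Q_3)$,
\begin{equation}\label{formbound}
\norm{|\nabla p|\phi}_{0,Q_3}^2\lesssim\norm{\phi}_{0,Q_3}\norm{\phi}_{1,Q_3}.
\end{equation}
\end{lemma}
\begin{proof}
Between $g_j$ and $g_{j+1}$ we have $|\nabla s|\lesssim1/\delta_j$. Therefore
\begin{equation}\label{dp}
\partial_dp=\nabla\delta_j/\delta_j,\qquad|\nabla p|\lesssim1+|\nabla\delta_j|/\delta_j.
\end{equation}
In the two outer layers $|\nabla p|\lesssim1$. So \eqref{line} follows from (H2). For \eqref{formbound}, combine \eqref{line} with the one-dimensional inequality $\sup|\phi(x',\cdot)|^2\lesssim\norm{\phi(x',\cdot)}_0\norm{\phi(x',\cdot)}_1$ and integrate in $x'$.
\end{proof}

In each chart, let $U=\cU_n(\nabla u)=(\nabla u)P+(\sigma n)\otimes n$, with the variable normal $n$. This field is piecewise $H^1$ and has no jump across $\Gamma$, by \eqref{jump}. Hence $U\in H^1(Q_3)$. By Lemma \ref{lem_point},
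\begin{equation}\label{Ucontrols}
|\nabla u|+|\sigma|+|\pi|\lesssim|U|\lesssim|\nabla u|+|\sigma|.
\end{equation}

\begin{thm}[Uniform regularity]\label{thm_reg}
In each chart,
\begin{equation}\label{reg1}
\norm{U}_{1,Q_2}+\norm{|\nabla p|U}_{0,Q_2}\lesssim\cD.
\end{equation}
Moreover, with derivatives taken piecewise,
\begin{equation}\label{reg2}
\norm{\nabla^2u}_{0,\Omega}+\norm{\nabla\sigma}_{0,\Omega}\lesssim\cD.
\end{equation}
\end{thm}
\begin{proof}
All norms in this proof are over $Q_3$. Fix $\zeta\in C_c^\infty(Q_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_2$, and put
\[
\cM=\norm{f}_0+\norm{U}_0+\norm{\zeta|\nabla p|U}_0<\infty.
\]
Let $X$ be one of the fields $X_k=Pe_k$, $k=1,\dots,d$, and write $\partial_X=X\cdot\nabla$. The field $X$ is tangent to $\Gamma$ and $|\nabla X|\lesssim|\nabla p|$. Thus piecewise integration by parts along $X$ produces no interface terms.

\emph{Step 1: the differentiated equation.} For $v\in C_c^\infty(Q_3)^d$, the Lipschitz function $\partial_Xv$ is admissible in \eqref{weak}. Using $\nabla\partial_Xv=\partial_X\nabla v+\nabla v\nabla X$ and integrating by parts, we obtain
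\[
(\partial_X\sigma,\nabla v)=(\sigma,\nabla v\nabla X)-(\sigma\dv X,\nabla v)-(f,\partial_Xv).
\]
We apply this to $\zeta v$. By \eqref{Ucontrols} and \eqref{formbound},
\[
|(\partial_X\sigma,\nabla(\zeta v))|\lesssim\int\big(|f|+|\nabla p||U|\big)\big(\zeta|\nabla v|+|v|\big)\lesssim\cM\norm{v}_1+\norm{U}_0\norm{|\nabla p|v}_0\lesssim\cM\norm{v}_1.
\]
Another integration by parts gives
\[
|(\partial_X\sigma,v\otimes\nabla\zeta)|\lesssim\norm{\sigma}_0\big(\norm{v}_1+\norm{|\nabla p|v}_0\big)\lesssim\cM\norm{v}_1.
\]
Subtracting and using density, we find
\begin{equation}\label{step1}
|(\zeta\partial_X\sigma,\nabla v)|\lesssim\cM\norm{v}_1\qquad\forall v\in H_0^1(Q_3)^d.
\end{equation}

\emph{Step 2: tangential derivatives.} The function $w=\partial_Xu$ has no jump across $\Gamma$, so $\zeta w\in H^1_0(Q_3)^d$. Also
\begin{equation}\label{comm}
\norm{\nabla(\zeta w)-\zeta\partial_X\nabla u}_0=\norm{\zeta\nabla u\nabla X+w\otimes\nabla\zeta}_0\lesssim\cM.
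\end{equation}
Let $y=\norm{\zeta\partial_X\nabla u}_{\C}$. Korn's inequality in $H^1_0$ and \eqref{comm} imply
\begin{equation}\label{step2a}
\norm{\zeta w}_1+\norm{\zeta\partial_X\nabla u}_0\lesssim y+\cM.
\end{equation}
We next use the standard inequality for the divergence on a cube \cite[Chapter I, \S2]{GR}:
\[
\norm{q}_0\lesssim\Big|\int q\Big|+\sup_{v\in H^1_0(Q_3)^d}\frac{(q,\dv v)}{\norm{v}_1}\qquad\forall q\in L^2(Q_3).
\]
Take $q=\zeta\partial_X\pi$. Its integral equals $-(\pi,\dv(\zeta X))$, which is $O(\cM)$ by \eqref{line}. Since $\partial_X\sigma=\C_0\partial_X\nabla u+(\partial_X\pi)I$, the supremum is $O(y+\cM)$ by \eqref{step1} and \eqref{step2a}. Therefore
\begin{equation}\label{step2b}
\norm{\zeta\partial_X\sigma}_0\lesssim y+\cM.
\end{equation}
Now $y^2=(\zeta\partial_X\sigma,\zeta\partial_X\nabla u)$. We replace the second factor by $\nabla(\zeta w)$ and use \eqref{step1}--\eqref{step2b}. This gives $y^2\lesssim\cM(y+\cM)$, so $y\lesssim\cM$ and
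\begin{equation}\label{tang}
\norm{\zeta\partial_{X_k}\nabla u}_0+\norm{\zeta\partial_{X_k}\sigma}_0\lesssim\cM,\qquad k=1,\dots,d.
\end{equation}

\emph{Step 3: normal derivatives.} Let $G=\partial_n\nabla u$, so that $\C G=\partial_n\sigma$ in each layer. The symmetry of second derivatives, and the equation \eqref{pde} with $\partial_k=\partial_{X_k}+n_k\partial_n$, give
\[
GPe_k=(\partial_{X_k}\nabla u)n,\qquad(\C G)n=-f-\sum_k(\partial_{X_k}\sigma)e_k.
\]
By \eqref{point2} and \eqref{tang}, we obtain $\norm{\zeta\nabla^2u}_0+\norm{\zeta\nabla\sigma}_0\lesssim\cM$. Differentiating the definition of $U$ then shows that $\norm{\zeta U}_1\lesssim\cM$.

\emph{Step 4: absorption.} Applying \eqref{formbound} to $\zeta U$ gives
\[
\cM\lesssim\norm{f}_0+\norm{U}_0+\norm{U}_0^{1/2}\cM^{1/2}.
\]
Hence $\cM\lesssim\norm{f}_0+\norm{U}_0\lesssim\cD$ by \eqref{apriori}. This proves \eqref{reg1}, and \eqref{reg2} follows by summing over the charts.
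\end{proof}

For a local set $S$, define
\[
\cN_S=\begin{cases}\norm{U}_{1,Q_S}+\norm{|\nabla p|U}_{0,Q_S},&S\cap\Gamma\ne\emptyset,\\ \norm{\nabla^2u}_{0,S}+\norm{\nabla\sigma}_{0,S},&S\cap\Gamma=\emptyset.\end{cases}
\]
The boxes $Q_S$ have diameter $O(h)$. So for any family with at most one nearby local set per element or vertex, bounded overlap and Theorem \ref{thm_reg} give
\begin{equation}\label{sumN}
\sum_S\cN_S^2\lesssim\cD^2.
\end{equation}
When $S$ meets $\Gamma$, we measure the cost of freezing the normal by the weight
\[
\eta_S(x')=h+\big(h\beta_S(x')\big)^{1/2},\qquad\beta_S(x')=\int_{J_S}|\partial_dp(x',s)|^2ds.
\]
This weight can be as large as $h^{1/2}$, but it acts on $U$ as if it were of size $h$.

\begin{lemma}\label{lem_eta}
If $S$ meets $\Gamma$, then
\begin{equation}\label{eta}
|n-n_S|\lesssim|p-p(x_S)|\lesssim\eta_S\lesssim1\quad\text{on }Q_S,\qquad\norm{\eta_SU}_{0,Q_S}\lesssim h\,\cN_S.
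\end{equation}
\end{lemma}
\begin{proof}
By \eqref{line}, $\beta_S\lesssim1$. We pass from $x$ vertically to the graph of $g_*$, and then along that graph to $x_S$. This gives
\[
|p(x)-p(x_S)|\le\int_{J_S}|\partial_dp|\,ds+|\nabla g_*(x')-\nabla g_*(x_S')|\lesssim\eta_S(x').
\]
Next, for almost every $x'$ and every $s\in J_S$,
\[
\int_{J_S}|U|^2dx_d\lesssim h|U(x',s)|^2+h^2\int_{J_S}|\partial_dU|^2dx_d.
\]
Multiply by $h|\partial_dp(x',s)|^2$ and integrate in $s$ and $x'$. We obtain
\[
\int_{Q_S}h\beta_S|U|^2\lesssim h^2\norm{|\nabla p|U}_{0,Q_S}^2+h^3\norm{\nabla U}_{0,Q_S}^2,
\]
which proves the last estimate in \eqref{eta}.
\end{proof}

\begin{thm}[Local expansion]\label{thm_exp}
For every local set $S$ there is $G_S^*\in\cL(S)$ such that
\begin{equation}\label{exp}
\norm{\nabla u-G_S^*}_{0,S}+\norm{\sigma-\C G_S^*}_{0,S}+\norm{\nabla u-G_S^*}_{\C,S}\lesssim h\,\cN_S.
\end{equation}
\end{thm}
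\begin{proof}
The third term is bounded by the geometric mean of the first two. If $S$ does not meet $\Gamma$, take $G_S^*=\mean{\nabla u}_S$ and apply Poincar\'e's inequality. Otherwise, define $G_S^*$ pointwise by $\cU_{n_S}(G_S^*)=\mean{U}_{Q_S}$. By \eqref{point2} and \eqref{Ucontrols},
\[
|\nabla u-G_S^*|+|\sigma-\C G_S^*|\lesssim|\cU_{n_S}(\nabla u)-\mean{U}_{Q_S}|\lesssim|n-n_S||U|+|U-\mean{U}_{Q_S}|.
\]
Now use Lemma \ref{lem_eta} and Poincar\'e's inequality on $Q_S$.
\end{proof}

\section{IFE Spaces and Their Properties}

We first show that integral values determine a layered field. We then integrate these fields to obtain shape functions, and we derive the bounds needed in Section 5.

\subsection{Construction of IFE Spaces}

The degrees of freedom are one vector $v_F\in\R^d$ for each face $F$ of the mesh, lifted to $\R^d$. They are subject to $v_{F+k}=v_F+Ek$ for $k\in\mathbb{Z}^d$, with $E$ symmetric. With $\nu_{T,F}$ the outward unit normal, define
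\begin{equation}\label{BS}
B_S=\frac1{|S|}\sum_{T\subset S}\sum_{F\subset\partial T}|F|\,v_F\otimes\nu_{T,F}.
\end{equation}
If $v_F=\mean{v}_F$ for some $v\in V$, the divergence theorem gives $B_S=\mean{\nabla v}_S$ exactly.

\begin{thm}[Unisolvence]\label{thm_uni}
For every local set $S$ and every $B\in\R^{d\times d}$, there is exactly one $G\in\cL(S)$ with $\mean{G}_S=B$. With $n=n_S$ and $A^{-1}$ given by \eqref{SM}, it is
\begin{equation}\label{Gformula}
G=B+\xi\otimes n,\qquad\xi=A^{-1}\big(t-(\C B)n\big),\qquad t=\mean{A^{-1}}_S^{-1}\mean{A^{-1}(\C B)n}_S.
\end{equation}
\end{thm}
\begin{proof}
The conditions that $GP$ is constant and $\mean{G}_S=B$ say that $G=B+\xi\otimes n$ with $\mean{\xi}_S=0$. The traction $(\C G)n=(\C B)n+A\xi$ equals a constant $t$ exactly when $\xi$ is given by \eqref{Gformula}. The condition $\mean{\xi}_S=0$ is then a linear system for $t$ with matrix $\mean{A^{-1}}_S$. This matrix is a convex combination of symmetric positive definite matrices, so it is invertible.
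\end{proof}

For two materials with volume fractions $\theta$ and $1-\theta$, the jump of $\xi$ solves $\big((1-\theta)A^++\theta A^-\big)[\xi]=-([\C]B)n$. This is the counterpart of the Sherman--Morrison system in \cite{GLZ}, whose solvability likewise rests on a weight lying in $[0,1]$.

We now attach a local IFE function $w_z$ to each vertex $z$. If $\omega_z$ does not meet $\Gamma$, let $S_z=\omega_z$ and $w_z(x)=c_z+B_{S_z}x$.

Otherwise, fix a point $x_z\in\omega_z\cap\Gamma$, a chart with $x_z\in Q_1$, and the graph $g_*$ through $x_z$. Let $S_z$ be the union of the elements that meet one of the vertical segments from $x\in\omega_z$ to $(x',g_*(x'))$. Then $S_z$ lies within distance $(3+2\kappa)h$ of $x_z$, so it is a local set. For $S_z$ we use the point $x_z$ and the same chart, and we write $n_z=n_{S_z}$ and $P_z=I-n_z\otimes n_z$. Let $G_z\in\cL(S_z)$ have mean $B_{S_z}$. Since $G_zP_z$ is a constant matrix, we may define
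\begin{equation}\label{wz}
w_z(x)=c_z+(G_zP_z)x+(n_z\cdot e_d)\int_{g_*(x')}^{x_d}G_z(x',s)n_z\,ds,\qquad x\in\omega_z.
\end{equation}
The integrand is constant in each layer. Hence $w_z$ is continuous, and in each layer it is an explicit linear combination of $1$, the coordinates and the functions $g_j(x')$. For a single flat interface it is the usual piecewise linear IFE function.

In both cases the constant $c_z$ is fixed by integral values:
\begin{equation}\label{cz}
\sum_{F\ni z}\big(\mean{w_z}_F-v_F\big)=0.
\end{equation}
Let $\varphi_z$ be the piecewise linear hat functions. Let $\psi_F$ be the multiple of $\prod_{z\in F}\varphi_z$ with $\mean{\psi_F}_F=1$; it vanishes on all other faces. The IFE function with degrees of freedom $(v_F)$ is
\begin{equation}\label{global}
v_h=\tilde v+\sum_F\big(v_F-\mean{\tilde v}_F\big)\psi_F,\qquad\tilde v=\sum_z\varphi_zw_z.
\end{equation}

By construction $\mean{v_h}_F=v_F$ on every face. Adding a constant to all $v_F$ adds that constant to $v_h$, so $v_h(x+k)=v_h(x)+Ek$. The functions \eqref{global}, modulo constants, therefore form a subspace $V_h\subset V$ with exactly the Crouzeix--Raviart degrees of freedom. The basis function of a face is supported on a bounded number of elements around it.

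\subsection{Properties of the IFE Shape Functions}

A layered field may be much larger than its mean, because a thin compressible layer can carry the whole change of volume. The next lemma is the bound that remains uniform in $\lambda$.

\begin{lemma}\label{lem_stab}
Let $G\in\cL(S)$ and $K\in L^2(S)^{d\times d}$ have the same mean over $S$. Then
\[
\norm{G}_{0,S}\lesssim\norm{K}_{0,S}+\norm{K}_{\C,S}.
\]
\end{lemma}
\begin{proof}
Let $B$ be the common mean, $n=n_S$, and $G=B+\xi\otimes n$. Since $(\C G)n$ is constant, $(\C G,\xi'\otimes n)_S=0$ whenever $\mean{\xi'}_S=0$. So $G$ minimizes $\norm{\cdot}_{\C,S}$ among the fields $B+\xi'\otimes n$ with $\mean{\xi'}_S=0$. One such field is $B+(\tr K-\tr B)\,n\otimes n$, and its trace equals $\tr K$ pointwise. Hence
\[
\norm{\sym G}_{0,S}\lesssim\norm{G}_{\C,S}\lesssim\norm{K}_{0,S}+\norm{\lambda^{1/2}\tr K}_{0,S}\le\norm{K}_{0,S}+\norm{K}_{\C,S}.
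\]
Finally, $|\xi|\lesssim|\sym G|+|B|$ and $\norm{B}_{0,S}\le\norm{K}_{0,S}$.
\end{proof}

\begin{lemma}\label{lem_pot}
If $\omega_z$ meets $\Gamma$, then $\norm{\nabla w_z-G_z}_{0,\omega_z}\lesssim\norm{\eta_{S_z}G_z}_{0,S_z}$.
\end{lemma}
\begin{proof}
Let $b=G_zn_z$, and let $b_i$ be its value in the $i$-th layer. For $x\in\omega_z\setminus\Gamma$, let $L_x\subset S_z$ be the segment from $(x',g_*(x'))$ to $x$, and let $g_k$ be the last graph that it meets. The integral in \eqref{wz} equals
\[
b(x)\big(x_d-g_k(x')\big)\pm\sum_ib_i\delta_i(x'),
\]
where $i$ runs over the layers between $g_*$ and $g_k$. We have $G_z=G_zP_z+b\otimes n_z$ and $n_z=(n_z\cdot e_d)(-\nabla g_*(x_z'),1)$. Differentiation therefore gives
\begin{equation}\label{potdiff}
|\nabla w_z(x)-G_z(x)|\le|b(x)|\,|\nabla g_k(x')-\nabla g_*(x_z')|+\sum_i|b_i||\nabla\delta_i(x')|.
\end{equation}
The first term is $O(\eta_{S_z}|b(x)|)$ by Lemma \ref{lem_eta}. By \eqref{dp} and the Cauchy--Schwarz inequality, the square of the second is at most
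\[
\sum_i\frac{|\nabla\delta_i|^2}{\delta_i}\sum_i|b_i|^2\delta_i\le\beta_{S_z}(x')\int_{L_x}|b|^2ds\le h^{-1}\int_{L_x}\eta_{S_z}^2|b|^2ds.
\]
Integration over $\omega_z$, whose height is at most $2h$, completes the proof.
\end{proof}

For $T\in\mathcal T_h$, let $\Pi_T$ be the projection of symmetric matrix fields onto $\sym\cL(T)$ that is orthogonal for $(\C\,\cdot,\cdot)_T$. By Theorem \ref{thm_uni} this space has dimension $d(d+1)/2$. If $T$ does not meet $\Gamma$, then $\Pi_T$ takes the mean. We write $\Pi$ for the elementwise operator. The following property prevents locking.

\begin{lemma}\label{lem_proj}
If $\rho\in L^2(T)^{d\times d}$ is symmetric and $\int_T\tr\rho=0$, then $\norm{\Pi_T\rho}_{\C,T}\lesssim\norm{\rho}_{0,T}$.
\end{lemma}
\begin{proof}
Write $\Pi_T\rho=\sym G$ with $G\in\cL(T)$. The scalar $q=n_T\cdot(\C G)n_T$ is constant on $T$, so $(qI,\rho)_T=0$. By \eqref{point1},
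\[
\norm{\Pi_T\rho}_{\C,T}^2=(\C G-qI,\rho)_T\lesssim\norm{\sym G}_{0,T}\norm{\rho}_{0,T}\lesssim\norm{\Pi_T\rho}_{\C,T}\norm{\rho}_{0,T}.\qedhere
\]
\end{proof}

\section{Optimal Approximation Capabilities and Error Estimates}

We first bound the interpolation error and then analyze the scheme. Norms and inner products without a set are taken over $\Omega$.

\subsection{Interpolation}

Let $I_hu\in V_h$ be the function \eqref{global} with $v_F=\mean{u}_F$. Then $u-I_hu$ is periodic and has zero mean on every face. In particular,
\begin{equation}\label{fortin}
\int_T\dv(u-I_hu)=0\qquad\forall T\in\mathcal T_h.
\end{equation}

\begin{thm}\label{thm_int}
The solution of \eqref{weak} satisfies
\begin{equation}\label{int}
\norm{u-I_hu}_0+h\norm{\nabla(u-I_hu)}_0+h\norm{\Pi\eps(u-I_hu)}_{\C}\lesssim h^2\cD.
\end{equation}
\end{thm}
\begin{proof}
Fix a vertex $z$ and write $S=S_z$. If $\omega_z$ does not meet $\Gamma$, set $G_z=B_S=\nabla w_z$. In either case $\mean{G_z}_S=\mean{\nabla u}_S$, so $G_z-G_S^*\in\cL(S)$ has the same mean as $\nabla u-G_S^*$. Lemma \ref{lem_stab} and Theorem \ref{thm_exp} give
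\[
\norm{\nabla u-G_z}_{0,S}\lesssim h\,\cN_S.
\]
If $\omega_z$ meets $\Gamma$, then Lemmas \ref{lem_pot} and \ref{lem_eta}, with \eqref{Ucontrols}, also give
\[
\norm{\nabla w_z-G_z}_{0,\omega_z}\lesssim\norm{\eta_SU}_{0,S}+\norm{\nabla u-G_z}_{0,S}\lesssim h\,\cN_S.
\]
By \eqref{cz}, $\sum_{F\ni z}\mean{u-w_z}_F=0$. The Poincar\'e--Friedrichs inequality on $\omega_z$ thus yields
\[
h^{-1}\norm{u-w_z}_{0,\omega_z}\lesssim\norm{\nabla(u-w_z)}_{0,\omega_z}\lesssim h\,\cN_{S_z}.
\]
Now $u-\tilde v=\sum_z\varphi_z(u-w_z)$ and $|\nabla\varphi_z|\lesssim h^{-1}$. Summing and using \eqref{sumN}, we obtain
\[
\norm{u-\tilde v}_0+h\norm{\nabla(u-\tilde v)}_0\lesssim h^2\cD.
\]
For a face $F\subset\partial T$, the trace inequality gives
\[
|\mean{u-\tilde v}_F|\lesssim h^{-d/2}\big(\norm{u-\tilde v}_{0,T}+h\norm{\nabla(u-\tilde v)}_{0,T}\big).
\]
Since $\norm{\psi_F}_0+h\norm{\nabla\psi_F}_0\lesssim h^{d/2}$, the bubble term in \eqref{global} obeys the same bound as $u-\tilde v$. This controls the first two terms in \eqref{int}. The third follows from the second by \eqref{fortin} and Lemma \ref{lem_proj}.
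\end{proof}

\subsection{A Locking-Free Scheme}

Fix any $\alpha>0$ and write $\Pi^\perp=\mathrm{Id}-\Pi$. For $v,w\in V$ define
\begin{equation}\label{ah}
a_h(v,w)=\big(\C\Pi\eps(v),\Pi\eps(w)\big)+\alpha\big(\Pi^\perp\eps(v),\Pi^\perp\eps(w)\big),\qquad\norm{v}_h^2=a_h(v,v).
\end{equation}
The IFE solution $u_h=E_hx+u_h^\sharp\in V_h$ is defined by
\begin{equation}\label{scheme}
a_h(u_h,v_h)=\ell(v_h)\qquad\forall v_h\in V_h.
\end{equation}
By \eqref{tensor} and Korn's inequality,
\begin{equation}\label{coer}
\norm{\nabla v}_0\lesssim\norm{v}_h\qquad\forall v\in V.
\end{equation}
So \eqref{scheme} is a symmetric positive definite system for every $\alpha>0$. On elements that do not meet $\Gamma$, the first term of \eqref{ah} is the usual Crouzeix--Raviart stiffness term.

\begin{lemma}\label{lem_cons}
The solution of \eqref{weak} satisfies $\norm{\Pi^\perp\eps(u)}_{\C}\lesssim h\cD$ and
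\begin{equation}\label{cons}
|a(u,w)-a_h(u,w)|\lesssim h\cD\,\norm{\Pi^\perp\eps(w)}_0\qquad\forall w\in V.
\end{equation}
\end{lemma}
\begin{proof}
Let $G^*$ equal $G_T^*$ on each element $T$. By the best approximation property of $\Pi$, Theorem \ref{thm_exp} and \eqref{sumN},
\[
\norm{\Pi^\perp\eps(u)}_0\lesssim\norm{\Pi^\perp\eps(u)}_{\C}\le\norm{\nabla u-G^*}_{\C}\lesssim h\cD.
\]
The field $\Pi^\perp\eps(w)$ is $\C$-orthogonal to both $\Pi\eps(u)$ and $\sym G^*$. Hence
\begin{equation}\label{considentity}
a(u,w)-a_h(u,w)=\big(\sigma-\C G^*,\Pi^\perp\eps(w)\big)-\alpha\big(\Pi^\perp\eps(u),\Pi^\perp\eps(w)\big).
\end{equation}
A second use of Theorem \ref{thm_exp} proves \eqref{cons}.
\end{proof}

\begin{thm}\label{thm_main}
Assume \eqref{tensor} and {\rm(H1)--(H3)}. For all data $(f,\bar\sigma)$, the solutions of \eqref{weak} and \eqref{scheme} satisfy
\begin{align}
\norm{\nabla(u-u_h)}_0+\norm{\eps(u)-\Pi\eps(u_h)}_{\C}&\lesssim h\big(\norm{f}_0+|\bar\sigma|\big),\label{main1}\\
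\norm{u^\sharp-u_h^\sharp}_0+|E-E_h|&\lesssim h^2\big(\norm{f}_0+|\bar\sigma|\big).\label{main2}
\end{align}
The constants are independent of the values of $\lambda$, of the gaps $\delta_j$, and of the position of $\Gamma$ in the mesh. They depend on the number of interfaces only through $\Lambda$.
\end{thm}
\begin{proof}
Theorem \ref{thm_int} gives $\norm{u-I_hu}_h\lesssim h\cD$. For $e_h=u_h-I_hu$, we have by \eqref{weak}, \eqref{scheme} and \eqref{cons}
\[
\norm{e_h}_h^2=a_h(u-I_hu,e_h)+(a-a_h)(u,e_h)\lesssim h\cD\norm{e_h}_h.
\]
Thus $e=u-u_h$ satisfies $\norm{e}_h\lesssim h\cD$. Estimate \eqref{main1} follows from \eqref{coer}, Lemma \ref{lem_cons} and the identity $\eps(u)-\Pi\eps(u_h)=\Pi^\perp\eps(u)+\Pi\eps(e)$.

Next let $\phi\in V$ solve \eqref{weak} with data $(e^\sharp,E-E_h)$, and put $\cD'=\norm{e^\sharp}_0+|E-E_h|$. All the estimates above apply to $\phi$, with $\cD'$ in place of $\cD$. Since $a_h(e,I_h\phi)=(a_h-a)(u,I_h\phi)$, we have
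\[
\norm{e^\sharp}_0^2+|E-E_h|^2=a(\phi,e)=(a-a_h)(\phi,e)+a_h(\phi-I_h\phi,e)+(a_h-a)(u,I_h\phi).
\]
The first two terms are $O(h\cD'\norm{e}_h)$. By \eqref{cons}, the third is bounded by a constant times
\[
h\cD\,\norm{\Pi^\perp\eps(I_h\phi)}_0\lesssim h\cD\big(\norm{\Pi^\perp\eps(\phi)}_0+\norm{\phi-I_h\phi}_h\big)\lesssim h^2\cD\cD'.
\]
Therefore $\cD'\lesssim h^2\cD$, which is \eqref{main2}.
\end{proof}

By \eqref{main1}, the deviatoric part of $\sigma_h=\C\Pi\eps(u_h)$ is first order accurate in $L^2$. The full stress can be recovered by one discrete Stokes solve with constant coefficients. Let $W_h\subset V$ consist of the continuous piecewise linear fields enriched by vector multiples of the bubbles $\psi_F$. Let $M_h$ be the piecewise constants. Define $(y_h,q_h)\in W_h\times M_h$ by
\begin{equation}\label{post}
(\nabla y_h,\nabla v)+(q_h,\dv v)=\ell(v)-(\sigma_h,\nabla v),\qquad(\dv y_h,q)=0,
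\end{equation}
for all $(v,q)\in W_h\times M_h$.

\begin{cor}
Under the assumptions of Theorem \ref{thm_main}, $\norm{\sigma-\sigma_h-q_hI}_0\lesssim h\cD$.
\end{cor}
\begin{proof}
The pair $W_h\times M_h$ is uniformly inf-sup stable. Indeed, one applies to the periodic part of \eqref{divinv} a Cl\'ement interpolant corrected by face bubbles, which is bounded in $H^1$ and preserves face averages \cite{BR}.

On each element, $\sym G^*-\Pi\eps(u_h)$ belongs to $\sym\cL(T)$, and its global $L^2$ norm is $O(h\cD)$ by \eqref{exp} and \eqref{main1}. So \eqref{point1} and \eqref{exp} give
\[
\sigma-\sigma_h=q^*I+\rho,\qquad q^*\in M_h,\qquad\norm{\rho}_0\lesssim h\cD.
\]
Since $\ell(v)=(\sigma,\nabla v)$, the pair $(y_h,q_h-q^*)$ solves \eqref{post} with right-hand side $(\rho,\nabla v)$. Stability gives $\norm{q_h-q^*}_0\lesssim\norm{\rho}_0$.
\end{proof}

\section{Examples}

We close with four classes of geometries covered by Theorem \ref{thm_main}.

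\medskip\noindent\textbf{Example 1 (arbitrary gaps).} Assume only (H1). Let $\delta$ be one of the gaps and $x'\in Q_3'$. Taylor's formula in the direction of $-\nabla\delta(x')$ gives
\[
0<\delta(x')-t|\nabla\delta(x')|+\kappa t^2,\qquad0\le t\le r.
\]
If $|\nabla\delta|\le2\kappa r$, the choice $t=|\nabla\delta|/(2\kappa)$ gives $|\nabla\delta|^2/\delta\le4\kappa$. Otherwise $t=r$ gives $\delta\ge r|\nabla\delta|/2$, and so $|\nabla\delta|^2/\delta\le4\kappa/r$. Thus each gap contributes at most $8\kappa/r$ to (H2). For a locally bounded number of interfaces, Theorem \ref{thm_main} therefore holds with no condition on their distances. The case $N\le1$ gives a locking-free IFE method for the classical problem with one interface.

\medskip\noindent\textbf{Example 2 (arbitrarily many layers).} Suppose that $g_j=g(\cdot,t_j)$ for increasing $t_j$, where $\partial_tg>0$ and $|\nabla\partial_tg|\le L\,\partial_tg$. Then $|\nabla\delta_j|\le L\delta_j$, and (H2) holds with $\Lambda=L^2\sup(g_N-g_1)$. The estimates are then uniform in the number of layers, their thicknesses and the order of the materials. No periodicity of the stacking or separation of scales is needed.

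\medskip\noindent\textbf{Example 3 (densely packed coated particles).} Take disjoint balls with radii in $[R,2R]$. Let each carry any number of concentric interfaces of radius at least $R$. If $r$ is a small fixed fraction of $R$, a cube $Q_4$ meets at most two of the balls, and their normals there are nearly opposite. So (H1) holds with $\kappa$ depending only on $R$ and $d$. The gaps inside each ball are covered by Example 2, and the one gap between the balls by Example 1. Hence \eqref{intro_est} holds with a constant that is independent of the distances between particles, the number of coatings and the compressibility of each phase.

\medskip\noindent\textbf{Example 4 (flat laminates).} Let $\Gamma$ consist of parallel hyperplanes, and let $f=0$. Formula \eqref{Gformula} with $S=\Omega$ and $B=E$ gives the gradient of a function in $V$ whose stress is divergence-free. The map $E\mapsto\mean{\C G}_\Omega$ is positive definite, so this function equals $u$ for a suitable $E$. Thus $\nabla u\in\cL(S)$ for every local set $S$. The right-hand side of \eqref{potdiff} vanishes, which gives $I_hu=u$. The right-hand side of \eqref{considentity} vanishes with $G^*=\nabla u$. Hence $u_h=u$, however many layers cross an element.

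\medskip\noindent\textbf{Remark.} The results are proved for the periodic cell with exact integration. Physical boundaries and quadrature errors are not treated, and no numerical experiments are reported. The constants depend on the bounds $c_0,c_1$ for the shear part of the tensors, so rigid inclusions and voids are excluded. The scheme \eqref{scheme} has the unknowns of the Crouzeix--Raviart method but a wider stencil. It differs from the schemes of \cite{LSZ,KJK}, and we make no claim about those.

\end{document}
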